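# Singularities of Schrödinger kernels with superquadratic potentials in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Kapitanski and Rodnianski (1997) that the kernel of $e^{it(\Delta-|x|^m)}$ on $\mathbb R^d$ is nowhere smooth for $m>2$ and $d\ge2$. More generally, we prove Yajima's conjecture for radial superquadratic potentials. Without any symmetry assumption, we show that the kernel is nowhere analytic. Finally, we show that growth alone does not force $C^\infty$ singularities: an oscillating, real-analytic, lower-order perturbation of $\langle x\rangle^m$ on $\mathbb R^2$ makes the kernel smooth at all times $t\neq0$.

## 1. Introduction and results

Let $H=-\Delta+V$ on $L^2(\mathbb R^d)$, with $V$ real, and let $\mathcal E(t,x,y)$ be the distribution kernel of $e^{-itH}$. For quadratic $V$ the propagator is metaplectic, and its kernel is a Lagrangian distribution in the sense of Cappiello, Schulz and Wahlberg [CSW1]. Their theory also describes Shubin perturbations of such equations [CSW2]. For subquadratic potentials with the usual derivative bounds, $\mathcal E$ is smooth for $t\ne0$ [Y]. We study what happens beyond quadratic growth, where a fast particle oscillates an unbounded number of times in unit time.

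**Previous results.** Yajima [Y] proved in 1996 that for $d=1$ and superquadratic $V$, under hypotheses on the derivatives of $V$, the kernel is nowhere $C^1$. He conjectured the same in higher dimensions (see [KNT]). Kapitanski and Rodnianski [KR] conjectured nowhere smoothness for the model $V=|x|^m$, $m>2$, $d>1$.

The best higher-dimensional result I know is due to Kato, Nakahashi and Tadano [KNT]. For radial $V$ and $d\ge3$, they show that each set $\{t=t_0,\ |x|=r,\ |y|=r'\}$ contains at least one singular point. They leave nowhere smoothness open, even for radial potentials.

**New results.** The first theorem settles the radial case. Its hypotheses are weaker than those of [KNT] and include every $|x|^m$ with $m>2$.

**Theorem 1.** *Let $d\ge2$ and $V=V(|x|)$ with $V\in C^2[0,\infty)$. Suppose that for some $\mu>2$ and all large $r$, $V$ is $C^3$ and*
$$rV'(r)\ge\mu V(r)>0,\qquad |V^{(j)}(r)|\le Cr^{-j}V(r)\quad(j=1,2,3).\tag{1.1}$$
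*Then $\mathcal E$ is not $C^1$ on any nonempty open subset of $\mathbb R^{1+2d}$. If $d\ge4$, it is nowhere locally integrable.*

The second theorem needs no symmetry, convexity or dynamical assumption. Recall that Gevrey regularity $G^s$ in $t$ means local bounds $C^{j+1}j!^s$ for the $j$-th time derivatives.

**Theorem 2.** *Let $d\ge1$, $m>2$ and $0\le\alpha<\frac{3m}2-2$. Suppose $V=V_1+V_2\ge c|x|^m-C$, where $|\nabla V_1|\le C\langle x\rangle^{m-1}$ and $|V_2|\le C\langle x\rangle^\alpha$. Put*
$$\kappa=\max\Big\{\frac{m+2}{2m},\ \frac{2(\alpha+2)}{3m}\Big\}<1,$$
*and let $1<s<1/\kappa$. If $f\in L^2$ and, for some ball $U$, the map $t\mapsto e^{-itH}f|_U\in L^2(U)$ is $G^s$ on some interval, then $e^{c|H|^{1/s}}f\in L^2$ for some $c>0$.*

*Consequently $\mathcal E$ is nowhere $G^s$ in $t$. In particular it is nowhere real-analytic.*

This applies to every polynomial of degree $m>2$ with positive definite leading part. The third theorem shows that, in the generality of Theorem 2, "nowhere analytic" cannot be improved to "nowhere smooth".

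**Theorem 3.** *Let $m>2$ and $\alpha>(3m-2)/4$. There is a real-analytic $V$ on $\mathbb R^2$ with*
$$|V(x)-\langle x\rangle^m|\le C\langle x\rangle^\alpha$$
*such that $\mathcal E$ is $C^\infty$ on $\{t\ne0\}$, and $G^s$ in $t$ there for some finite $s$. In every even dimension there is a real-analytic potential, comparable to $|x|^m$ at infinity, with the same properties.*

For $2<m<10/3$ the perturbation can be taken $o(|x|^2)$. By Theorem 1, the unperturbed kernel is nowhere $C^1$.

**What is not proved.** The perturbation in Theorem 3 oscillates rapidly. It refutes the version of Yajima's conjecture that assumes only growth. For general nonradial potentials with symbol-type derivative bounds, the $C^\infty$ conjecture remains open, and Theorem 2 proves its analytic version. I do not construct smooth kernels in odd dimensions.

## 2. Proof of Theorem 1

As in [Y], we test $\mathcal E$ against $e^{it\tau}$ with $\tau$ an eigenvalue. The new point is to use angular momenta of size $b\sqrt\tau$, where $b$ is chosen according to the point under consideration.

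For large $\tau$ put $\lambda=\sqrt\tau$ and define $R$ by $V(R)=\tau$. By (1.1), $R\to\infty$, $R=o(\lambda)$, and
$$|V(r)|+r|V'(r)|\lesssim\tau(\langle r\rangle/R)^\mu\qquad(r\le R).\tag{2.1}$$
On compact subsets of $(0,\infty)$, the functions $\eta_\tau(x)=V(Rx)/\tau$ are bounded in $C^3$ and satisfy $\eta_\tau'\ge c>0$.

On spherical harmonics of degree $l$, $H$ is equivalent to
$$h_\nu=-\partial_r^2+(\nu^2-\tfrac14)r^{-2}+V,\qquad \nu=l+\tfrac{d-2}2 .$$
Let $|E-\tau|\le\lambda$ and let $\nu/\lambda$ stay in a compact subset of $(0,\infty)$. Then $Q=E-V-\nu^2/r^2$ is positive on exactly one interval $(r_-,r_+)$. Put
$$S(r)=\int_{r_-}^r\sqrt Q,\qquad \mathcal S(E,\nu)=S(r_+),\qquad T=\partial_E\mathcal S=\tfrac12\int_{r_-}^{r_+}Q^{-1/2}\asymp R/\lambda .$$

**Lemma 4.** *In this range the eigenvalues of $h_\nu$ satisfy $\mathcal S=\pi(n+\frac12)+O(1/\lambda)$, with exactly one eigenvalue for each integer $n$, away from the ends of the range. The normalized eigenfunctions are*
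$$\pm T^{-1/2}Q^{-1/4}\big(\cos(S-\pi/4)+o(1)\big),$$
*uniformly for $\nu/\lambda+c\le r\le C$.*

*Proof.* We use two classical results [O, Ch. 6, Thm. 2.2; Ch. 11, Thm. 3.1], both of which include the corresponding formulas for derivatives.

First, where $Q>0$, the equation $u''+(Q-g)u=0$ has solutions $Q^{-1/4}e^{\pm i\int\sqrt Q}(1+O(\mathcal V))$, provided
$$\mathcal V=\int\big(|Q''|Q^{-3/2}+Q'^2Q^{-5/2}+|g|Q^{-1/2}\big)\le1 .$$

Second, consider $u''=(N^2q+g)u$ on a compact interval. Suppose $q$ is bounded in $C^3$, $g$ is bounded in $C^0$, $|q'|\ge c$, and $q$ vanishes at a point $x_0$ away from the ends. Then the Airy approximations hold with relative error $O(1/N)$. Thus a solution whose modulus decreases toward the end where $q>0$ is, after normalization, $O(|q|^{-1/4})$ everywhere and exponentially small where $q\ge c$. Where $q\le-c$ it equals
$$|q|^{-1/4}\Big(\cos\Big(N\Big|\int_{x_0}^x|q|^{1/2}\Big|-\frac\pi4\Big)+O(1/N)\Big).$$

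Put $b=\nu/\sqrt E$. Apply the second result on $[b/2,2b]$ to the solution regular at $0$, with $N=\sqrt E$, $q=b^2/r^2-1$ and $g=V-1/(4r^2)$. Apply it also, after scaling $[R/2,2R]$ to $[1/2,2]$, to the solution decaying at infinity, with $N=\lambda R$. The required monotonicity follows from convexity in the forbidden regions. On $[2b,R/2]$ we have $Q\asymp\lambda^2$, and the first result applies with $g=-1/(4r^2)$ and $\mathcal V=O(1/\lambda)$.

The Wronskian of the two normalized solutions is therefore $\pm\cos\mathcal S+O(1/\lambda)$. This gives the quantization rule and, by change of sign, an eigenvalue for each $n$.

An eigenfunction with amplitude $Q^{-1/4}$ has squared norm $(1+o(1))T$. Indeed, the region $r\le2b$ contributes $o(T)$, the region $r\ge(1-\delta)R$ contributes $O(\sqrt\delta\,T)$, and $\cos^2$ averages to $\frac12$ elsewhere. Two eigenvalues with the same $n$ would have phases $S$ differing by $o(1)$. The same computation would then contradict orthogonality. ∎

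**Step 1: neighbouring angular momenta.** Fix a sequence $\tau\to\infty$ along which $\eta_\tau\to\eta$ in $C^2_{\rm loc}(0,\infty)$ and $\lambda/R^2$ converges in $[0,\infty]$. Put
$$T_0=\frac12\int_0^1(1-\eta)^{-1/2}dx,\qquad \gamma=1-\int_0^1\frac{(1-\eta)^{-1/2}-1}{x^2}\,dx,\qquad \omega=\frac\gamma{T_0}\lim\frac\lambda{R^2}.$$
The last integral would equal $1$ for $\eta=x^2$. Since $\eta\le x^\mu$ on $(0,1)$, we have $\gamma>0$.

If $\nu/\lambda\to b>0$, then
$$\lambda T/R\to T_0,\qquad R\,(\partial_\nu\mathcal S+\pi/2)\to b\gamma.\tag{2.2}$$
The first limit follows by scaling. For the second, put $b_1=\nu/\sqrt E$ and $p=r(1-V/E)^{1/2}$, so that
$$-\partial_\nu\mathcal S=\int_{r_-}^{r_+}\frac{b_1}{\sqrt{p^2-b_1^2}}\,\frac{dr}r .$$
For $r_-\le r\le\delta R$, (2.1) gives $dr/r=(1+O((r/R)^\mu))\,dp/p$. This part of the integral is therefore
$$\frac\pi2-\frac b{\delta R}+O(\delta^{\mu-1}/R)+o(1/R).$$
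The remaining part, multiplied by $R$, tends to $b\int_\delta^1x^{-2}(1-\eta)^{-1/2}dx$. Letting $\delta\to0$ proves (2.2).

Given $b>0$, choose $\nu_0=l_0+\frac{d-2}2$ with $\nu_0/\lambda\to b$. Move $\tau$ by $O(\lambda/R)$ to an eigenvalue of $h_{\nu_0}$. This changes neither $\eta$ nor $\omega$. For fixed $k\in\mathbb Z$, (2.2) gives
$$\mathcal S(E,\nu_0+k)-\mathcal S(\tau,\nu_0)=(T_0+o(1))\frac R\lambda(E-\tau)-\frac{k\pi}2+\frac{k(b\gamma+o(1))}R .$$
Lemma 4 now has the following consequences.

- If $\omega<\infty$ and $k$ is even, one eigenvalue of $h_{\nu_0+k}-\tau$ tends to $-kb\omega$. All the others leave every bounded set.
- If $k$ is odd, or if $\omega=\infty$ and $k\ne0$, all eigenvalues of $h_{\nu_0+k}-\tau$ leave every bounded set.

**Step 2: the choice of $b$.** Let $\mathcal O\subset\mathbb R^{1+2d}$ be a nonempty open set on which $\mathcal E$ is assumed regular. Write $r=|x|$ and $r'=|y|$, and let $\vartheta$ be the angle between $x$ and $y$. By the symmetries of $\mathcal E$, we may take $\mathcal O$ to be an open box in $(t,r,r',\vartheta)$ with $0<r<r'$ and $0<\vartheta<\pi$. Fix a point in it.

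If $\omega=\infty$, take any $b\in(0,r)$ and $\sigma_0=\sigma=1$. If $\omega<\infty$, we claim that there are $b\in(0,r)$ and signs $\sigma_0,\sigma$ such that
$$\Phi:=b\omega t+\sigma_0\vartheta-\sigma\arccos(b/r)-\arccos(b/r')\in\pi\mathbb Z\tag{2.3}$$
at our point, after an arbitrarily small change of $\vartheta$. Indeed, the continuous function
$$f(s)=s+\arccos\big(\tfrac r{r'}\cos s\big)-\omega tr\cos s$$
satisfies $f(s+2\pi)=f(s)+2\pi$, so it is onto $\mathbb R$. After moving $\vartheta$ slightly, $\vartheta=f(s)$ with $s\notin\frac\pi2\mathbb Z$. Take $b=r|\cos s|$ and $\sigma_0=\operatorname{sgn}\cos s$. Since $s\equiv\pm\arccos(b/r)\pmod\pi$, (2.3) follows.

**Step 3: testing the kernel.** Take smooth nonnegative cutoffs $\zeta(t),a(\vartheta),\phi(r),\tilde\phi(r')$, positive at our point, whose product is supported in $\mathcal O\cap\{r>b\}$. Let $S_0$ be the function $S$ for $(E,\nu)=(\tau,\nu_0)$. Pair $\mathcal E$ with
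$$\zeta a\phi\tilde\phi\,\exp i\big(t\tau-\sigma_0\nu_0\vartheta-\sigma S_0(r)-S_0(r')\big),$$
multiplied by a suitable fixed positive density. The result is $G=\sum_lA_lB_l$, where
$$A_l=\int Y_l\,a\,e^{-i\sigma_0\nu_0\vartheta}d\vartheta,\qquad B_l=\sum_n\hat\zeta(E_{n,l}-\tau)\int u_{n,l}\phi e^{-i\sigma S_0}\int u_{n,l}\tilde\phi e^{-iS_0}.$$
Here $\hat\zeta(z)=\int\zeta e^{-itz}dt$, and $E_{n,l},u_{n,l}$ are the eigenvalues and real normalized eigenfunctions of $h_\nu$. The function $Y_l$ is $(\sin\vartheta)^{(d-2)/2}$ times the zonal kernel of degree $l$.

We have $Y_l''+(\nu^2-c_d\sin^{-2}\vartheta)Y_l=0$. On compact subsets of $(0,\pi)$, Darboux's formula [Sz, Thm. 8.21.8] gives
$$Y_l=C_d\,\nu^{(d-2)/2}\big(\cos(\nu\vartheta-(d-2)\pi/4)+O(1/\nu)\big),\qquad C_d>0.$$
Each integration by parts using the differential equation gains a factor $\nu_0/|\nu^2-\nu_0^2|\le|l-l_0|^{-1}$. Hence, for every $N$ and some $c\neq0$,
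$$\nu_0^{-(d-2)/2}|A_{l_0+k}|\lesssim\langle k\rangle^{-N},\qquad \nu_0^{-(d-2)/2}A_{l_0+k}\to c\int ae^{i\sigma_0k\vartheta}d\vartheta .$$

By the spectral theorem, $|B_l|\lesssim1$, and the eigenvalues with $|E-\tau|>\lambda/2$ contribute $O(\lambda^{-\infty})$. For $|k|\le c\lambda$, Lemma 4 improves the bound to $|B_{l_0+k}|\lesssim1/R$. Thus $R|B_{l_0+k}|\lesssim\langle k\rangle$ for all $k$, and we may take limits term by term.

For fixed $k$ and bounded $E-\tau$ we have $S=S_0-k\arccos(b/r)+o(1)$. Step 1 and Lemma 4 therefore give
$$\frac{R\,G}{\nu_0^{(d-2)/2}}\to c'\sum_{k\in\mathcal K}\int e^{ik\Phi}\frac{\zeta a\phi\tilde\phi}{(1-b^2/r^2)^{1/4}(1-b^2/r'^2)^{1/4}}\,dt\,d\vartheta\,dr\,dr',\qquad c'\ne0.$$
Here $\mathcal K=2\mathbb Z$ if $\omega<\infty$. If $\omega=\infty$, only the term $k=0$ occurs, and it is positive.

For $\mathcal K=2\mathbb Z$ the sum is also positive, by (2.3) and Poisson's formula $\sum_{k\in2\mathbb Z}e^{ik\Phi}=\pi\sum_j\delta(\Phi-\pi j)$. So in both cases
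$$|G|\asymp\lambda^{(d-2)/2}/R .$$
If $\mathcal E$ were $C^1$ on $\mathcal O$, integration by parts in $t$ would give $G=O(\lambda^{-2})$. If it were locally integrable, $G$ would be bounded. Since $R=o(\lambda)$, both assertions of Theorem 1 follow. ∎

## 3. Proof of Theorem 2

Adding a constant, assume $V\ge1$. We need a spectral inequality whose exponent $\kappa$ is less than one. Closely related inequalities appear in [AS, M, ZZ], and the extra variable below is the device of Jerison and Lebeau [JL]. We prove the version we use.

**Lemma 5.** *For each ball $U$, all large $\tau$, and $f\in\operatorname{Ran}\mathbf 1_{H\le\tau}$,*
$$\|f\|\le e^{C\tau^\kappa\log\tau}\,\|\cosh(\sigma\sqrt H)f\|_{L^2(U\times\{|\sigma|<1\})}.$$

*Proof.* Translate and shrink $U$ so that it has centre $0$ and radius $r_0\le1$. The function $u(X)=\cosh(\sigma\sqrt H)f(x)$, where $X=(x,\sigma)$, solves $(\Delta_X-V)u=0$.

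Choose $R\asymp\tau^{1/m}$ with $V\ge2\tau$ for $|x|\ge R$. Every element of $\operatorname{Ran}\mathbf 1_{H\le\tau}$ has at least half its mass in $|x|\le R$. Thus, with $L^2$ norms on balls in $\mathbb R^{d+1}$,
$$\|f\|\le\|u\|_{B_{2R}},\qquad\|u\|_{B_{5R}}\le e^{C\tau^\kappa}\|f\|.\tag{3.1}$$

Let $\psi=-\log|X|+|X|/(10R)$. We claim that for $N\ge C\tau^\kappa$ and $v\in H^2$ compactly supported in $B_{5R}\setminus\{0\}$,
$$\frac{N^3}R\int|X|^{-1}e^{2N\psi}|v|^2\lesssim\int|X|^2e^{2N\psi}|(\Delta_X-V)v|^2.\tag{3.2}$$
Put $|X|=e^y$ and $w=e^{N\psi}|X|^{(d-1)/2}v$, and let primes denote $\partial_y$. On $L^2(\mathbb R\times S^d)$, the operator $|X|^2(\Delta_X-V_1)$ becomes the sum of the symmetric and antisymmetric operators
$$P_1=\partial_y^2+N^2\psi'^2+\Delta_{S^d}-\tfrac{(d-1)^2}4-q,\qquad P_2=-2N\psi'\partial_y-N\psi'',$$
where $q=|X|^2V_1$. Therefore
$$\|(P_1+P_2)w\|^2\ge\langle[P_1,P_2]w,w\rangle=\int4N\psi''|w'|^2+(4N^3\psi'^2\psi''-N\psi''''-2N\psi'q')|w|^2 .$$
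Here $\frac12\le|\psi'|\le1$ and $\psi''=\psi''''=|X|/(10R)$. Moreover,
$$|q'|\lesssim R^{m+2}\psi'',\qquad |X|^4|V_2|^2\lesssim R^{2\alpha+4}\psi''.$$
The terms involving $q'$ and $V_2$ are absorbed when $N^2\ge CR^{m+2}$ and $N^3\ge CR^{2\alpha+4}$. This proves (3.2).

Apply (3.2) to $u$ times a cutoff equal to one for $r_0/2\le|X|\le3R$ and supported in $r_0/3\le|X|\le4R$. Caccioppoli's inequality controls the gradient terms. Since $\psi$ drops by more than $0.3$ between the radii $2R$ and $3R$, we get
$$\|u\|_{B_{2R}}\le R^C\big(e^{CN\log R}\|u\|_{B_{r_0}}+e^{-0.3N}\|u\|_{B_{5R}}\big).$$
Take $N$ to be a large multiple of $\tau^\kappa$ and use (3.1). ∎

Now let $u(t)=e^{-itH}f|_U$ be $G^s$ on an interval $I$. Note that $s<2$. Choose $\zeta\in G^s$ with compact support in $I$ and $\int\zeta=1$. Then $|\hat\zeta(\xi)|\lesssim e^{-c|\xi|^{1/s}}$ on $\mathbb R$. Put
$$f_\tau=\hat\zeta(H-\tau)f=\int\zeta(t)e^{it\tau}e^{-itH}f\,dt .$$

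The series
$$u_\sigma=\sum_j\frac{\sigma^{2j}}{(2j)!}(i\partial_t)^ju$$
is $G^s$ in $t$, uniformly for $|\sigma|\le1$. This follows from $(j+n)!\le2^{j+n}j!\,n!$ and $\sum_jC^jj!^s/(2j)!<\infty$. On $U$ we have $\cosh(\sigma\sqrt H)f_\tau=\int\zeta e^{it\tau}u_\sigma\,dt$. Hence
$$\|\cosh(\sigma\sqrt H)f_\tau\|_{L^2(U)}\lesssim e^{-c\tau^{1/s}}.$$

Since $1/s>1/2$, the spectral theorem gives the same bound for $\cosh(\sigma\sqrt H)\mathbf 1_{H>2\tau}f_\tau$. Lemma 5 and $1/s>\kappa$ now yield
$$\|\mathbf 1_{H\le2\tau}f_\tau\|\lesssim e^{C\tau^\kappa\log\tau-c\tau^{1/s}}\lesssim e^{-c'\tau^{1/s}}.$$
As $|\hat\zeta|\ge\frac12$ on some interval $[-a,a]$, we obtain $\|\mathbf 1_{|H-\tau|\le a}f\|\lesssim e^{-c'\tau^{1/s}}$. Summing over $\tau\in a\mathbb N$ proves the first assertion.

Suppose $\mathcal E$ were $G^s$ in $t$ on $I\times U\times U'$. The first assertion would apply to the indicator function of a small ball in $U'$. This is impossible, since that function is not in $H^1$. ∎

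## 4. Proof of Theorem 3

We add annular spiral gratings, called *mirrors*, to $\langle x\rangle^m$. A wave of frequency $\lambda$ undergoes Bragg reflection where the grating has radial frequency $2\lambda$. Each reflection increases its angular momentum, as with spiral gratings in optics. After a very short time the angular momentum is much larger than $\lambda$, and the centrifugal barrier keeps the wave away from every fixed compact set.

### 4.1 The potential and a model operator

Decreasing $\alpha$, assume $\alpha=(3m-2)/4+2\varepsilon$ with $0<\varepsilon\le1/10$. Put $p=m/2+\varepsilon$, so that $p<\alpha<m$ and $2\alpha+1=3p+\varepsilon$. For $j\ge1$ let
$$r_j=1.01^{j/p},\qquad I_j=[r_j,\tfrac12(r_j+r_{j+1})],\qquad\ell_j=\lceil r_j^{1+\varepsilon/4}\rceil .$$
The intervals between the $I_j$ are called *gaps*.

Let $K_j$ be the affine function that increases from $0.9r_j^p$ to $1.1r_j^p$ on $I_j$. Fix $\chi_0\in C_c^\infty((0.9,1.1);[0,1])$ equal to one on $[0.95,1.05]$. In polar coordinates, set
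$$A_j=r_j^\alpha\chi_0(K_j/r_j^p),\qquad\varphi_j=2\int_{r_j}^rK_j-\ell_j\theta,\qquad W_j=2A_j\cos\varphi_j,\qquad W=\sum_jW_j .$$

To obtain analyticity, define
$$V=\langle x\rangle^m+\sum_je^{t_j\Delta}W_j=\langle x\rangle^m+W+\varrho .$$
Choose $t_j>0$ so small that $|e^{t_j\Delta}W_j-W_j|\le2^{-j}e^{-\ell_j-|x|}$ on $\mathbb R^2$, and that the entire function $e^{t_j\Delta}W_j$ is bounded by $2^{-j}$ on the complex ball of radius $r_j/4$. Then $V$ is real-analytic and has the required size. Heat flow preserves angular modes, so the angular Fourier coefficients of $\varrho$ satisfy
$$\sum_ne^{|n|}|\varrho_n(r)|\lesssim e^{-r}.\tag{4.1}$$

For large $\lambda$, define $j_*$ by $r_{j_*}^p\le\lambda<r_{j_*+1}^p$, and put
$$\rho=r_{j_*},\qquad\Gamma=\rho^{\varepsilon/4},\qquad L_0=\lceil\lambda\Gamma^2\rceil,\qquad r_{\rm out}=r_{j_*+1}.$$
Let $r_{\rm in}\asymp\Gamma^4$ be one of the $r_j$. All $o(1)$ terms refer to $\lambda\to\infty$. We record that
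$$\rho\ge\Gamma^{40},\quad\rho/\lambda\lesssim\Gamma^{-4},\quad\rho^m\asymp\lambda^2\Gamma^{-8},\quad\rho^{2\alpha+1}\asymp\lambda^3\Gamma^4,\quad\rho^\alpha/\lambda^2\lesssim\rho^{-1},\quad\Gamma r_{\rm in}^{m+1}=o(\lambda).\tag{4.2}$$
Also $\ell_j\lesssim\Gamma r_j$ for $j\le j_*+1$.

Write $L=-i\partial_\theta$, and multiply functions by $r^{1/2}$ so that the measure is $dr\,d\theta$. Primes now denote $\partial_r$. On $0<r<r_{\rm out}$ define
$$M=-\partial_r^2+\frac{\min(L^2,L_0^2)-1/4}{r^2}+V .$$
For $r_{\rm in}\le r\le r_{\rm out}$ put
$$k(r,L)=\Big(\lambda^2-\langle r\rangle^m-\frac{\min(L^2,L_0^2)-1/4}{r^2}\Big)^{1/2}.$$
Directly from this formula,
$$|k-\lambda|+r|k'|\lesssim\lambda(\Gamma^{-8}+\Gamma^4r^{-2}),\qquad|(r\partial_r)^i(k(r,l+n)-k(r,l))|\lesssim\Gamma^2|n|r^{-2}\quad(i=0,1).\tag{4.3}$$

We impose the regular (Friedrichs) condition at $0$, and the outgoing condition $v'=ikv$ at $r_{\rm out}$. Then $M-V$ is a direct sum of angular sectors of Robin Laplacians on a disc, with only finitely many different summands. Each has compact resolvent and numerical range in $\operatorname{Im}z\le0$. Since $V$ is real and bounded on the disc, $M-z$ is invertible for $\operatorname{Im}z>0$.

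For $|\beta|\le1/\lambda$ let $M_\beta=e^{-\beta L}Me^{\beta L}$. This means that the $n$-th angular coefficient of $V$ is multiplied by $e^{-\beta n}$, so $M_\beta$ is a bounded perturbation of $M$. Taking the real part of $\langle(M_\beta-z)w,w\rangle$ gives, for $|z|\lesssim\lambda^2$,
$$\|w'\|_{L^2(r\ge1)}\lesssim\lambda\|w\|+\lambda^{-1}\|(M_\beta-z)w\|.\tag{4.4}$$

**Proposition 6.** *There are $c_1,C_1>0$ such that, for large $\lambda$ and $|z-\lambda^2|\le2\Gamma^2$, the operator $M_\beta-z$ has an inverse of norm at most one in each of the following cases:*

*(a) $-1/\lambda\le\beta\le1/\lambda$ and $\operatorname{Im}z\ge C_1\Gamma$;*

*(b) $\beta=1/\lambda$ and $\operatorname{Im}z\ge-c_1\Gamma$.*

Part (b) expresses the growth of angular momentum, and (a) bounds its speed. The proof occupies the next two subsections.

### 4.2 A normal form

Suppose $(M-\varrho-\lambda^2)v=F_0$. On $[r_{\rm in},r_{\rm out}]$ put
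$$a_\pm=\tfrac12(k^{1/2}v\mp ik^{-1/2}v'),\qquad a=(a_+,a_-),\qquad J=\operatorname{diag}(1,-1).$$
Let $e_{\sigma\sigma'}$, for $\sigma,\sigma'=\pm$, be the matrix units. With inner products in $\theta$, we have $\langle Ja,a\rangle=\operatorname{Im}\langle v',v\rangle$ and
$$a'=(ikJ+B+B_0)a+\tfrac i2k^{-1/2}(F_0,-F_0).\tag{4.5}$$
Here, dropping the index $j$ on $I_j$,
$$B_0=\frac{k'}{2k}(e_{+-}+e_{-+}),\qquad B=-i\sum_{\sigma,\sigma'}\sigma(S+S^*)e_{\sigma\sigma'},\qquad S=\tfrac12Ak^{-1/2}e^{i\varphi}k^{-1/2}.$$
In the gaps, $S=0$. Call $T$ *$J$-skew* if $JT$ is skew-adjoint. The operators $ikJ$, $B$ and $B_0$ are $J$-skew.

We work with sums of monomials
$$T=\sum e^{in\varphi}c_{n\sigma\sigma'}(r,L)e_{\sigma\sigma'},\qquad|T|=\sum e^{|n|}\sup_l|c_{n\sigma\sigma'}(r,l)| .$$
The norm $|\cdot|$ is submultiplicative. In the gaps only $n=0$ occurs.

Call the mirror $j\le j_*$ *active* if $r_j^p\ge0.8\lambda$. The number of active mirrors is bounded. Put $B_{\rm res}=-iSe_{+-}+iS^*e_{-+}$ on active mirrors, and $B_{\rm res}=0$ elsewhere. Let
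$$\mathcal B=\bigcup_j\{r\in I_j:|2K_j(r)-\lambda|\le\lambda\Gamma^{-6}\}.$$
This set lies before the first active mirror, at radii comparable to $\rho$. Its measure is $O(\rho\Gamma^{-6})$.

**Lemma 7.** *There are $J$-skew $Z,D,\mathcal R$ such that the substitution $a=e^Z\tilde a$ replaces $ikJ+B+B_0$ in (4.5) by $ikJ+D+B_{\rm res}+\mathcal R$. Both $Z$ and $D$ vanish outside the supports of the $A_j$, $D$ is diagonal in $(\sigma,l)$, and*
$$|Z|\lesssim\rho^{-1},\qquad r|D|\lesssim\Gamma^4,\qquad r|\mathcal R|\le o(1)+C\Gamma^4\mathbf 1_{\mathcal B}.$$

*Proof.* By (4.3), $r|B_0|=o(1)$, which settles the gaps. On a mirror put $s=r^\alpha/\lambda$ and $\delta=s/r^p$. Then
$$|B|\lesssim s,\qquad\delta\lesssim\rho^{-1},\qquad s\delta\lesssim\Gamma^4/r .$$

The derivation $\mathcal DT=T'-[ikJ,T]$ acts on monomials by
$$\mathcal D(e^{in\varphi}c\,e_{\sigma\sigma'})=e^{in\varphi}(i\Omega c+c')e_{\sigma\sigma'},\qquad\Omega=2nK-\sigma k(r,L-n\ell)+\sigma'k(r,L).$$
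The frequency $\Omega$ changes sign on transposing a matrix entry. Hence dividing each coefficient by $i\Omega$ preserves $J$-skewness.

Every monomial of $B_1=B-B_{\rm res}$ has $|\Omega|\gtrsim K$ and $r|\Omega'|\lesssim|\Omega|$. For $\sigma=\sigma'$ this follows from the second bound in (4.3). For $\sigma\ne\sigma'$ it follows from the first, since $K\le0.88\lambda$ on inactive mirrors. Division by $i\Omega$ gives $Z_1$ with
$$|Z_1|\lesssim\delta,\qquad\mathcal DZ_1=B_1+O(\delta/r).$$

Write
$$[B,Z_1]-\tfrac12[B_1,Z_1]=D+B_2,$$
where $D$ collects the terms with $n=0$ and $\sigma=\sigma'$. Only $n=0,\pm2$ occur. The coefficients are $O(s\delta)$, with derivatives $O(s\delta/r)$.

Let $\psi(r)\in[0,1]$ equal one off $\mathcal B$, vanish where $|2K-\lambda|\le\frac12\lambda\Gamma^{-6}$, and satisfy $|\psi'|\lesssim\Gamma^6/r$. By (4.3), on the support of $\psi$ every monomial of $B_2$ has $|\Omega|\gtrsim K\Gamma^{-6}$ and $r|\Omega'|\lesssim\Gamma^6|\Omega|$. Dividing $\psi B_2$ by $i\Omega$ gives $Z_2$ with
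$$|Z_2|\lesssim\Gamma^6\delta^2,\qquad\mathcal DZ_2=\psi B_2+O(\Gamma^{12}\delta^2/r).$$

With $Z=Z_1+Z_2$, the new coefficient of the system is the $J$-skew operator
$$ikJ+e^{-Z}(B+B_0)e^Z-\int_0^1e^{-tZ}(\mathcal DZ)e^{tZ}dt .$$
Expanding in $Z$, this equals
$$ikJ+B_{\rm res}+D+(1-\psi)B_2+O\big(|B_0|+\delta/r+\Gamma^{12}\delta^2/r+\Gamma^6s\delta^2\big).$$
The last term is $o(1/r)$ because $\rho\ge\Gamma^{40}$. ∎

### 4.3 Proof of Proposition 6

The parameters in (a) and (b) form a connected set, and invertibility holds at $\beta=0$, $z=\lambda^2+iC_1\Gamma$. By the method of continuity, it suffices to rule out
$$\|w\|=1,\qquad\|(M_\beta-z)w\|<1 .$$
We may assume that $w$ has finitely many angular modes. Put $v=e^{\beta L}w$, define $F_0$ and $a$ as in §4.2, and let $F=e^{-\beta L}F_0$. By (4.1),
$$\|F\|\lesssim\Gamma^2,\qquad\operatorname{Im}\langle F,w\rangle_{L^2}=\operatorname{Im}z+O(1).\tag{4.6}$$

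**Step 1: the mass is not confined to $r<r_{\rm in}$.** Let $u\in H^2(\mathbb R^2)$ be supported in $|x|\le R_1$, and put $G=(-\Delta-\lambda^2)u$. We have
$$\|\nabla u\|^2=\operatorname{Re}\langle G,x\cdot\nabla u+u\rangle,\qquad\lambda^2\|u\|^2=\|\nabla u\|^2-\langle G,u\rangle .$$
With Poincaré's inequality these give $\lambda\|u\|\lesssim R_1\|G\|$.

Apply this to each mode of $w$, cut off between $r_{\rm in}$ and $2r_{\rm in}$. The potential and $F$ contribute $o(1)$ to the resulting bound for $w$, by (4.2). The cutoff terms are supported in $r\ge r_{\rm in}$. Combining this with (4.4), we get
$$\int_{r_{\rm in}}^{r_{\rm out}}\big(\|w\|^2+\lambda^{-2}\|w'\|^2\big)dr\asymp1.\tag{4.7}$$
Here and in the rest of this subsection, norms and inner products are taken in $\theta$.

**Step 2: a weighted flux.** Define a continuous function $g$ on $[r_{\rm in},r_{\rm out}]$ as follows.

- On an active mirror $I_j$, $g=\ell_j/2$.
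- On the gap following it, $g$ increases linearly to $\ell_{j+1}/2$. There $g'\asymp\Gamma$.
- Before the first active mirror, $g(r_{\rm in})=0$ and $g'=\mu_0\Gamma+\operatorname{sgn}(\beta)C_0\Gamma^5\mathbf 1_{\mathcal B}$.

The constant $C_0$ will be large, and $\mu_0$ is determined by continuity. Since $\Gamma^5|\mathcal B|=o(\Gamma\rho)$, we have $\mu_0\asymp1$ and $|g|\lesssim\Gamma r$. For large $\lambda$ these constants are independent of $C_0$.

Set $\Xi=e^{-\beta(L+gJ)}$ and $b=\Xi e^{-Z}a$. Because $|\beta|\Gamma\rho\lesssim\Gamma^{-3}$, we have $b=(1+O(\Gamma^{-3}))e^{-\beta L}a$. Thus (4.7) says that
$$\lambda^{-1}\int_{r_{\rm in}}^{r_{\rm out}}\|b\|^2dr\asymp1.\tag{4.8}$$

Conjugation by $\Xi$ multiplies a monomial by $e^{\beta(n\ell-(\sigma-\sigma')g)}$. It therefore fixes $D$. It also fixes $B_{\rm res}$, because $2g=\ell$ on active mirrors. Hence
$$b'=(ikJ+D+B_{\rm res}-\beta g'J+\Xi\mathcal R\Xi^{-1})b+(1+O(\Gamma^{-3}))\tfrac i2k^{-1/2}(F,-F),\tag{4.9}$$
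and
$$\|\Xi\mathcal R\Xi^{-1}-\mathcal R\|\lesssim|\beta|\Gamma r|\mathcal R|\lesssim|\beta|\big(o(\Gamma)+\Gamma^5\mathbf 1_{\mathcal B}\big).$$

Let $\mathcal Q=\langle Jb,b\rangle$. The $J$-skew terms do not contribute to $\mathcal Q'$. For large $C_0$, the part of $-2\beta g'\|b\|^2$ containing $C_0$ absorbs the error on $\mathcal B$. We obtain
$$\mathcal Q'\le\big(-2\beta\gamma(r)+o(\Gamma/\lambda)\big)\|b\|^2-\operatorname{Im}\langle F,w\rangle+C\Gamma^{-3}\lambda^{-1/2}\|F\|\|b\|,$$
where $\gamma=0$ on active mirrors and $\gamma\asymp\Gamma$ elsewhere.

At $r_{\rm out}$ we have $b_-=0$, so $\mathcal Q(r_{\rm out})\ge0$. On $r<r_{\rm in}$, the imaginary part of $e^{-\beta L}We^{\beta L}$ is $O(\Gamma r_{\rm in}^{m+1}/\lambda)=o(1)$. Hence
$$\mathcal Q(r_{\rm in})=\operatorname{Im}\langle w',w\rangle(r_{\rm in})=-\int_0^{r_{\rm in}}\operatorname{Im}\langle F,w\rangle\,dr+o(1).$$
Integrating the inequality for $\mathcal Q'$ and using (4.6) and (4.8) gives
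$$\operatorname{Im}z\le-2\beta\int\gamma\|b\|^2dr+o(\Gamma).\tag{4.10}$$
The right side is at most $C\Gamma$. This contradicts (a) when $C_1$ is large.

**Step 3: the mass is not confined to the active mirrors.** On an active mirror $I_j$ and its two adjacent gaps, put $\Lambda=k-K_j$ and
$$Y=\langle\Lambda b_+,b_+\rangle+\langle\Lambda b_-,b_-\rangle-2\operatorname{Re}\langle Sb_-,b_+\rangle=O(\lambda\|b\|^2).$$
The main part of (4.9) is
$$b_+'=ikb_+-iSb_-,\qquad b_-'=-ikb_-+iS^*b_+ .$$
Its contribution to the derivative of the first two terms of $Y$ is $2\operatorname{Im}\langle(\Lambda S+S\Lambda)b_-,b_+\rangle$. Since $S'=2iK_jS+O(\lambda/\rho^2)$, the derivative of the third term cancels this up to $O(\lambda/\rho^2)\|b\|^2$.

The remaining homogeneous terms are small. The operator $D$ affects only the third term of $Y$, by $O(\lambda\Gamma^4/\rho^2)\|b\|^2$. We are away from $\mathcal B$, so $\beta g'$ and $\Xi\mathcal R\Xi^{-1}$ are $o(1/\rho)$. Finally, $k'=o(\lambda/\rho)$, whereas $K_j'\asymp\lambda/\rho$. Therefore
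$$Y'\le-c(\lambda/\rho)\|b\|^2+C\lambda^{1/2}\|F\|\|b\| .$$

Multiply by a cutoff equal to one on $I_j$, whose derivative is $O(1/\rho)$ and supported in the adjacent gaps. Integration gives
$$\lambda^{-1}\int_{I_j}\|b\|^2\lesssim\lambda^{-1}\int_{\text{adjacent gaps}}\|b\|^2+\Gamma^2\rho/\lambda .$$
The last term is $o(1)$. By (4.8), it follows that $\lambda^{-1}\int\gamma\|b\|^2\gtrsim\Gamma$. For $\beta=1/\lambda$, (4.10) now gives $\operatorname{Im}z\le-c\Gamma$. This contradicts (b) when $c_1$ is small. ∎

### 4.4 Comparison with the true resolvent

Fix $R_0,C_2>0$. Let $\chi=\mathbf 1_{|x|\le R_0}$ and $X=\chi\,\mathbf 1_{|L|\le C_2\lambda}$.

**Lemma 8.** *If $|z-\lambda^2|\le2\Gamma^2$ and $\operatorname{Im}z=C_1\Gamma$, then*
$$X(H-z)^{-1}X=Xe^{L/\lambda}(M_{1/\lambda}-z)^{-1}e^{-L/\lambda}X+O(\lambda^Ce^{-\Gamma^2}).$$

*Proof.* Let $f=Xf$ with $\|f\|\le1$, and put $v=(M-z)^{-1}f$. For complex $\beta$, the operator $M_\beta$ is conjugate to $M_{\operatorname{Re}\beta}$ by a rotation. The identity
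$$e^{-\beta L}v=(M_\beta-z)^{-1}e^{-\beta L}f$$
holds for imaginary $\beta$. By Proposition 6(a) and analytic continuation of each angular mode, it holds for $|\operatorname{Re}\beta|\le1/\lambda$. In particular,
$$\|e^{|L|/\lambda}v\|\lesssim1.\tag{4.11}$$
It remains to compare $Xv$ with $X(H-z)^{-1}f$. We show that $v$ is exponentially small in a layer of the last mirror, and cut it off there.

**A spectral gap.** Write $K,\varphi,\ell$ for the data of mirror $j_*$, and put $A=\rho^\alpha$. Define $y_l$ by $K(y_l)=k(y_l,l)$. These points lie at distance $\gtrsim\rho$ from the ends of the interval $\{0.95\le K/\rho^p\le1.05\}$, inside it. On that interval $A_{j_*}=A$. Put
$$d_0=\frac{\rho A}{\Gamma\lambda^2}\asymp\frac{\Gamma^3\lambda}A .$$
By (4.2) and (4.3),
$$|y_{l+n}-y_l|/d_0\lesssim|n|/(\Gamma\rho^2).\tag{4.12}$$

Suppose each mode $u_l$ of $u$ is supported in $|r-y_l|\le d_0$. We claim that
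$$\|(M-z)u\|\gtrsim A\|u\|.\tag{4.13}$$
On these supports $|k^2-K^2|\lesssim A/\Gamma$. Thus, up to an error $o(A)\|u\|$, we may replace $M-z$ by
$$-\partial_r^2-K^2+2A\cos\varphi .$$
In this operator $\theta$ is only a parameter. The substitution $y=\varphi/2$, $u=K^{-1/2}U(y)$ turns its action on $u$ into
$$K^{3/2}\big(-\partial_y^2-1+2AK^{-2}\cos2y+O((\lambda\rho)^{-2})\big)U .$$

Let $q=A\rho^{-2p}$, which tends to zero. The Mathieu operator $-\partial_y^2+2q\cos2y$ on $\mathbb R$ has a spectral gap with endpoints $1\pm q+O(q^2)$ [DLMF, §28.6]. We have $2|AK^{-2}-q|\le0.22q$ and $(\lambda\rho)^{-2}=o(q)$. This proves (4.13).

**An Agmon estimate.** Take $h_0\in C_c^\infty((-1,1);[0,1])$ equal to one on $[-\frac12,\frac12]$. Put $h(r,l)=\Gamma^2h_0((r-y_l)/d_0)$. Then
$$\lambda|h'|+h'^2+|h''|=o(A),\qquad|h(r,l+n)-h(r,l)|\lesssim\Gamma|n|/\rho^2 .$$
The last bound is $o(1)$ for $n=\pm\ell$.

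Let $N(u)=\|u\|+\lambda^{-1}\|u'\|$, with norms over $r\in I_{j_*}$. These bounds and (4.1) give $\|[M,e^h]v\|\le o(A)N(e^hv)$. Since $(e^h-1)f=0$, estimates (4.13) and (4.4) imply
$$N((e^h-1)v)\le o(1)N(e^hv).$$
Hence $N(e^hv)\lesssim N(v)\lesssim1$. So $v$ and $v'/\lambda$ have norm $O(e^{-\Gamma^2})$ on the set $\{(r,l):|r-y_l|\le d_0/2\}$.

**Cutting off.** Let $\Theta$ be a smooth function of $(r-y_L)/d_0$, equal to one below $-\frac14$ and zero above $\frac14$. By (4.12), $[-\partial_r^2+W,\Theta]v$ involves only the values of $v$ and $v'$ on the set just described. By (4.1), $[\varrho,\Theta]=O(e^{-\rho})$. Thus
$$(M-z)\Theta v=f+O(\lambda^Ce^{-\Gamma^2}).$$

Let $P=\mathbf 1_{|L|\le L_0}$. On the disc, $\|e^{|L|/\lambda}Ve^{-|L|/\lambda}\|\lesssim\lambda^2$. The identity $[V,P]=(1-P)VP-PV(1-P)$ and (4.11) give $[V,P]\Theta v=O(\lambda^2e^{-\Gamma^2})$.

The function $P\Theta v$, extended by zero, lies in the domain of $H$, and $H$ and $M$ agree on it. Therefore
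$$(H-z)P\Theta v=f+O(\lambda^Ce^{-\Gamma^2}).$$
Since $\|(H-z)^{-1}\|\le1$ and $XP\Theta v=Xv$, the lemma follows. ∎

### 4.5 Smoothness of the kernel

We finish with a contour shift, as in the use of resonance-free strips in [T]. Let $\zeta\in G^{3/2}$ be supported in $[T_1,T_2]\subset(0,\infty)$. Then
$$|\hat\zeta(z)|\lesssim e^{-c|z|^{2/3}}\max(e^{T_1\operatorname{Im}z},e^{T_2\operatorname{Im}z}),$$
and
$$\hat\zeta(H-\lambda^2)=\frac1{2\pi i}\int_{\operatorname{Im}z=C_1\Gamma}\hat\zeta(z-\lambda^2)(H-z)^{-1}dz .$$

Multiply by $X$ on both sides. The part $|\operatorname{Re}z-\lambda^2|>\Gamma^2$ contributes $O(e^{C\Gamma-c\Gamma^{4/3}})$. On the remaining segment use Lemma 8, at a cost $O(\lambda^Ce^{C\Gamma-\Gamma^2})$.

By Proposition 6(b), the model term in Lemma 8 is holomorphic and uniformly bounded down to $\operatorname{Im}z=-c_1\Gamma$. Move the segment to that line. The vertical sides contribute $O(e^{C\Gamma-c\Gamma^{4/3}})$, and the new segment contributes $O(e^{-c_1T_1\Gamma})$. Hence
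$$\|X\hat\zeta(H-\lambda^2)X\|\lesssim e^{-c\Gamma}.\tag{4.14}$$

Next we remove the angular cutoff. Let $f\in\operatorname{Ran}\mathbf 1_{H\le2\lambda^2}$ have norm one. The function $\cosh(\sigma\sqrt H)f$ solves the fixed analytic elliptic equation $(\Delta_{x,\sigma}-V)u=0$ and has norm $O(e^{2\lambda})$ on $|\sigma|<1$. By interior analytic estimates, $f$ extends holomorphically to a fixed complex neighbourhood of $\{|x|\le R_0\}$, with bound $Ce^{2\lambda}$. Its angular modes on this disc are therefore $O(e^{2\lambda-c|l|})$. For large $C_2$ this gives
$$\|(\chi-X)\mathbf 1_{H\le2\lambda^2}\|\lesssim e^{-\lambda}.$$
Also $\hat\zeta(H-\lambda^2)\mathbf 1_{H>2\lambda^2}=O(e^{-c\lambda^{4/3}})$. So (4.14) holds with $\chi$ in place of $X$.

Put $s=8p/\varepsilon$, so that $\Gamma\asymp(\lambda^2)^{1/s}$. We have shown that
$$\Big\|\int e^{it\tau}\zeta(t)\,\chi e^{-itH}\chi\,dt\Big\|\lesssim e^{-c|\tau|^{1/s}}$$
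as $\tau\to+\infty$. As $\tau\to-\infty$ the same bound holds because $H$ is bounded below. Fourier inversion shows that $t\mapsto\chi e^{-itH}\chi$ is $G^s$ in operator norm on $t>0$, for every $R_0$.

On test functions, $H^je^{-itH}H^n=(i\partial_t)^{j+n}e^{-itH}$. By interior elliptic regularity, for every $N$ the propagator is therefore $G^s$ in $t>0$ as a map $H^{-N}_{\rm comp}\to H^N_{\rm loc}$ between Sobolev spaces. Its kernel is thus smooth in $(t,x,y)$ and $G^s$ in $t$. Negative times follow by complex conjugation.

Finally, in dimension $2n$ take the potential $\sum_{i=1}^nV(x_{2i-1},x_{2i})$. It is comparable to $|x|^m$ at infinity, and its kernel is the product of $n$ planar kernels. This completes the proof of Theorem 3. ∎
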